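\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hR}{\widehat R}
\newcommand{\cL}{\check L}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\gelpn}{\mathcal A_{q,p}(\widehat{gl}(N)_c)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\title{\bf Exchange algebras in elliptic quantum algebras\\ without a surface condition}
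\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known quadratic exchange subalgebras of the vertex-type elliptic quantum algebra exist only on a countable family of surfaces in the space of parameters $(q,p,c)$. We remove this restriction: a quartic trace of Lax matrices, with one $R$-matrix inserted, generates an exchange algebra for all $(q,p,c)$ and all $N$. It belongs to a family of generators labelled by closed lattice paths, which contains the earlier ones. When neither elliptic nome has a positive power in $q^{2\ZZ}$, we prove that this family accounts for every possible exchange factor, and that the structure function of the deformed Virasoro or $W_N$ algebra cannot occur. That function does occur when $p^*=q^2$.
\end{abstract}

\section{Introduction}

The deformed Virasoro algebra (DVA) and its higher rank versions were first met as Poisson algebras on the center of a quantum affine algebra at the critical level \cite{RSTS,FR}. They were then quantized by means of free fields \cite{SKAO,FF,AKOS}. Their currents obey quadratic exchange relations with elliptic structure functions. Relations of the same kind hold for suitable traces of the Lax matrix $L(z)$ of the elliptic quantum algebra $\gelpn$ \cite{AFRS99,AFRSU}.

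The general bilinear construction is due to Avan, Frappat and Ragoucy \cite[Theorem 3.1]{AFR17}. Put $s=-p^{1/2}$ and $s^*=-p^{*1/2}=sq^{-c}$. On the surface
\begin{equation}\label{eq:Smn}
\mathscr S_{mn}:\quad s^m s^{*n}=q^{-N}
\end{equation}
they found traces $t_{mn}(z)$ and $t^*_{-n,-m}(z)$ which commute with $L(w)$ up to a scalar function, and which therefore close an exchange algebra. The same authors extended this to higher spins \cite{AFR19} and studied the lines on which the algebras become abelian \cite{AFR20}. The quantum determinant and the Liouville formula, first known for $N=2$, are now available for all $N$ \cite{FIR,HLZ}.

Two limitations have remained throughout. First, all these exchange algebras require a relation \eqref{eq:Smn} between the parameters. Second, they miss the structure function of the DVA itself. For $N=2$ they give its square, and the function was recovered in \cite{AFR17,AFR19} only after a change of the elliptic algebra.

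This paper addresses both points. We construct non-zero exchange generators for \emph{all} values of $(q,p,c)$. On $\mathscr S_{mn}$ they reduce to products of the two generators of \cite{AFR17}. We then determine all exchange factors, for elements of any degree in $L$ and $L^{-1}$, provided that neither $p$ nor $p^*$ has a positive power in $q^{2\ZZ}$. Under this proviso the DVA function is impossible. The proviso cannot be dropped, since we obtain that function in the unmodified algebra when $p^*=q^2$. As in the papers just quoted, exchange relations are identities at generic values of $z/w$, and we do not derive $\delta$-function terms.

The elementary contractions that we use are those of \cite{AFR17}, and traces with inserted $R$-matrices appear, on the surfaces, in \cite{AFRSU}. The new step is to interleave the Lax matrices so that the shifts produced by crossing symmetry cancel.

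Section \ref{sect:alg} fixes the algebra and the notation. The results are stated in Section \ref{sect:main}, and Section \ref{sect:poisson} treats abelianity and Poisson structures. The longer proofs are collected in Section \ref{sect:proofs}. Section \ref{sect:conclu} lists what remains open, and the appendix recalls the $R$-matrix.

\section{The elliptic quantum algebra based on $\widehat{gl}(N)_c$}\label{sect:alg}

\subsection{Definition}

Let $N\ge2$, $V=\CC^N$, $p^*=pq^{-2c}$ and $0<|q|,|p|,|p^*|<1$. Since the $R$-matrix contains fractional powers, spectral parameters are taken in the universal cover $\Gamma$ of $\CC^*$. We write $\Gamma$ multiplicatively, with $-1=e^{i\pi}$. A star denotes the substitution $p\to p^*$, and a statement holds \emph{generically} if it holds outside a countable set.

The matrices $\hR(x)$, $R(x)$, $g$, $G$ and the function $\cU(x)$ are defined in Appendix \ref{app}. Define $\cF_m$ for $m\in\ZZ$ by $\cF_0=1$ and $\cF_{m+1}(x)=\cF_m(x)\,\cU(s^mx)$. We use the Yang--Baxter equation for $\hR$ and the following known properties \cite{AFRS99}, \cite[Appendix B]{AFR17}:
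\begin{gather}
\hR_{12}(x)\hR_{21}(x^{-1})=\cU(x),\label{eq:unit}\\
\big(\hR_{12}(x)^{t_i}\big)^{-1}=\big(\hR_{12}(q^Nx)^{-1}\big)^{t_i}\qquad(i=1,2),\label{eq:cross}\\
G_1^{-m}\hR_{12}(x)=\cF_m(x)\,\hR_{12}(s^mx)\,G_1^{-m},\label{eq:qp}\\
\hR_{12}(-x)=g_1^{-1}\hR_{12}(x)g_1=g_2\hR_{12}(x)g_2^{-1}.\label{eq:anti}
\end{gather}

Call $x$ \emph{regular} if $x^2\notin q^{2\ZZ}p^{\ZZ}\cup q^{2\ZZ}p^{*\ZZ}$. At such a point $\hR$ and $\hR^*$ are finite. By \eqref{eq:unit} and \eqref{eq:cross}, they and their partial transposes are also invertible there. Let $\cA$ be the algebra generated by the entries of invertible $N\times N$ matrices $L(z)$, $z\in\Gamma$, and of their inverses, subject to
\begin{equation}\label{eq:RLL}
\hR_{12}(z/w)\,L_1(z)L_2(w)=L_2(w)L_1(z)\,\hR^*_{12}(z/w)\qquad\text{for $z/w$ regular.}
\end{equation}
These are the relations of $\gelpn$ \cite{FIJKMY,JKOS} in the analytic reading of \cite{AFRSU,AFR17}, and they are the ones used in the proof of \cite[Theorem 3.1]{AFR17}.

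\begin{rmk}
Some ratios have to be left out of \eqref{eq:RLL}. For generic parameters $\hR^*$ has a simple pole at $x=1$ and $\cU$ has a double pole, so $\hR^*(s^*)=0$ by \eqref{eq:qp}. As $\hR(s^*)$ is invertible, the relation at $z=s^*w$ would force $L_1(s^*w)L_2(w)=0$. One may impose further relations, such as those at $z/w=q$ which lead to the quantum determinant. All the exchange relations below pass to the resulting quotients.
\end{rmk}

\subsection{Monomials and exchange elements}

Put $L^{(+)}(z)=L(z)$ and $L^{(-)}(z)=\cL(z)=(L(z)^{-1})^t$. A \emph{monomial} is a product
\[
\LL=L_1^{(\epsilon_1)}(z_1)\cdots L_d^{(\epsilon_d)}(z_d)\in\End(V^{\otimes d})\otimes\cA .
\]
For $\Sigma\subset\Gamma$, let $\cA_\Sigma$ be the subalgebra generated by the entries of $L(z)^{\pm1}$, $z\in\Sigma$. The next statement, proved in Section \ref{sect:pbw}, guarantees that our generators do not vanish.

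\begin{prop}[Linear independence]\label{prop:pbw}\leavevmode
\begin{enumerate}
\item[(a)] If no factor $L$ of a monomial has the same argument as a factor $\cL$, then the entries of the monomial are linearly independent in $\cA$.
\item[(b)] If $\Sigma\cap\Sigma'=\emptyset$, the multiplication map $\cA_\Sigma\otimes\cA_{\Sigma'}\to\cA$ is injective.
\end{enumerate}
\end{prop}

Let $E=\CC^*/q^{2N\ZZ}$. For $a\in\Gamma$, denote by $[a]$ the class of $a^2$, viewed in the group ring $\ZZ[E]$. A function of $x$ is \emph{elliptic} if it is a meromorphic function of $x^2\in E$. The function $\cU$ is elliptic and $\cU(x^{-1})=\cU(x)$. For $\mu=\sum\mu_a[a]$ and $f$ elliptic, set
\[
f^\mu(x)=\prod_a f(ax)^{\mu_a},\qquad \bar\mu=\sum_a\mu_a[a^{-1}].
\]
Giving $L^{(\epsilon)}(z)$ the \emph{weight} $\epsilon[z]$ makes $\cA$ a $\ZZ[E]$-graded algebra.

For $t\in\cA$, let $t(z)$ be obtained by multiplying all arguments by $z$. We call $t\ne0$ an \emph{exchange element} with \emph{factor} $f$ if $f$ is meromorphic and, for generic $z/w$,
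\begin{equation}\label{eq:exch}
t(z)\,L(w)=f(z/w)\,L(w)\,t(z).
\end{equation}
Suppose that $f$ is elliptic and that $t'$ has weight $Z$. Moving $t(z)$ through each factor of $t'(w)$ gives
\begin{equation}\label{eq:tt}
t(z)\,t'(w)=f^{\bar Z}(z/w)\,t'(w)\,t(z).
\end{equation}

Finally, $v_{ij}$ denotes the vector $\sum_a e_a\otimes e_a$ in the spaces $i,j$, and $u_{ij}$ is the transposed covector.

\section{Main results}\label{sect:main}

\subsection{Exchange algebras for arbitrary parameters}

For non-zero integers $m,n$ put $\delta=q^{-N}s^{-m}s^{*-n}$, so that $\mathscr S_{mn}$ is the locus $\delta=1$. Let $\bar R^*(\delta)$ be the leading Laurent coefficient of $R^*(x)$ at $x=\delta$. It equals $R^*(\delta)$ whenever this value is finite and non-zero.

\begin{thm}[Quadratic subalgebras without a surface condition]\label{thm:T}
Define
\begin{multline}\label{eq:T}
T_{mn}(z)=u_{12}u_{34}\,G_2^{m}G_3^{-m}\;\cL_1(s^{-m}s^{*n}z)\,L_2(s^{*n}z)\,L_3(q^{-N}s^{-m}z)\,\cL_4(z)\\
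\times\bar R^*_{32}(\delta)\,G_2^{-n}G_3^{n}\,v_{13}v_{24}.
\end{multline}
For all $N$ and all $(q,p,c)$, one has at generic $x=z/w$
\begin{align}
T_{mn}(z)\,L(w)&=f_{mn}(x)\,L(w)\,T_{mn}(z),\label{eq:TL}\\
T_{mn}(z)\,T_{mn}(w)&=\frac{f_{mn}(s^mx)\,f_{mn}(s^{*-n}x)}{f_{mn}(x)\,f_{mn}(s^ms^{*-n}x)}\;T_{mn}(w)\,T_{mn}(z),\label{eq:TT}
\end{align}
where
\begin{equation}\label{eq:fmn}
f_{mn}(x)=\frac{\cF_{-m}(x)\,\cF^*_n(s^{-m}x)}{\cF^*_n(x)\,\cF_{-m}(s^{*n}x)} .
\end{equation}
The element $T_{mn}(z)$ is non-zero provided that $s^m\neq q^{-N}$ and $s^{*n}\ne q^{-N}$, which is automatic for $m,n>0$.
\end{thm}

The proof is in Section \ref{sect:proofT}. The simplest generator $T=T_{11}$ is thus never zero, and it satisfies
\begin{gather}
T(z)L(w)=\frac{\cU(q^{-c}x)}{\cU(x)}\,L(w)T(z),\qquad T(z)T(w)=\cY(x)\,T(w)T(z),\label{eq:T11}\\
\cY(x)=\prod_{i=1}^3\frac{\cU(x/s_i)}{\cU(s_ix)},\qquad (s_1,s_2,s_3)=(s,\;1/s^*,\;q^{-c}).\label{eq:Y}
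\end{gather}
The function $\cY$ is symmetric in three parameters with product $1$, like the structure function of the quantum toroidal $gl(1)$ algebra \cite{Miki}.

The generators of \cite{AFR17} are
\begin{align*}
t_{mn}(z)&=\tr\big(G^{-m}L(s^{*n}z)\,G^{-n}L(z)^{-1}\big),\\
t^*_{-n,-m}(z)&=\tr\big(G^{n}L(s^{-m}z)^{-1}G^{m}L(z)\big).
\end{align*}
Formula \eqref{eq:T} continues their product away from the surface.

\begin{prop}[Restriction to the surface]\label{prop:red}
On $\mathscr S_{mn}$, if $q^2\notin p^{*\ZZ}$, one has
\[
T_{mn}(z)=t^*_{-n,-m}(s^{*n}z)\;t_{mn}(z).
\]
\end{prop}
\begin{proof}
Here $\delta=1$ and $\bar R^*(1)$ is the permutation matrix. The second line of \eqref{eq:T} becomes $G_2^nG_3^{-n}v_{12}v_{34}$, and $q^{-N}s^{-m}=s^{*n}$. The spaces $1,2$ and $3,4$ then give the two traces.
\end{proof}

\subsection{Generators attached to closed paths}

Choose $r\ge1$, integers $m_1,\dots,m_r,n_1,\dots,n_r$, and an ordering of $2r$ symbols $\mathsf a_1,\dots,\mathsf a_r,\mathsf b_1,\dots,\mathsf b_r$. Put $\lambda_i=1$ if $\mathsf a_i$ precedes $\mathsf b_{i+1}$, where $\mathsf b_{r+1}=\mathsf b_1$. Put $\rho_i=1$ if $\mathsf b_i$ precedes $\mathsf a_i$. Otherwise $\lambda_i$ and $\rho_i$ are $0$. Set
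\begin{gather}
m=\sum_i m_i,\qquad n=\sum_i n_i,\qquad k=\sum_i(\lambda_i-\rho_i),\notag\\
b_1=1,\qquad a_i=q^{-N\rho_i}s^{*n_i}b_i\quad(i\le r),\qquad b_{i+1}=q^{N\lambda_i}s^{m_i}a_i\quad(i<r).\label{eq:path}
\end{gather}
Let $\LL(z)$ be the monomial obtained from the ordered symbols by replacing $\mathsf a_i$ with $L(a_iz)$ and $\mathsf b_i$ with $\cL(b_iz)$.

\begin{thm}[Closed paths]\label{thm:path}
Suppose that the path \eqref{eq:path} closes, in the sense that
\begin{equation}\label{eq:close}
p^mp^{*n}=q^{-2Nk}.
\end{equation}
Then there are a non-zero numerical covector $\su$ and a non-zero numerical vector $\sv$ such that $t(z)=\su\,\LL(z)\,\sv$ satisfies \eqref{eq:exch} with
\begin{equation}\label{eq:fpath}
f(x)=\prod_{i=1}^r\cF_{m_i}(a_ix)^{-1}\,\cF^*_{n_i}(b_ix)^{-1}.
\end{equation}
Consequently $t(z)t(w)=Y(z/w)\,t(w)t(z)$, where $Y(x)=\prod_if(x/a_i)/f(x/b_i)$. If $a_i\ne b_j$ for all $i,j$, then $t(z)\ne0$.
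\end{thm}

The proof, in Section \ref{sect:proofpath}, constructs $\su$ and $\sv$.

\begin{rmk}\label{rmk:k}
Every triple $(m,n,k)$ occurs. For $k>0$ take $r=k$ and put all the $\mathsf a_i$ first. For $k<0$ take $r=-k$ and put all the $\mathsf b_i$ first. For $k=0$ take the order $\mathsf b_2\mathsf a_1\mathsf a_2\mathsf b_1$.

The case $r=1$ gives back $t_{mn}$ and $t^*_{-n,-m}$. For $(m,n,k)=(0,0,0)$ condition \eqref{eq:close} is empty, and \eqref{eq:T} is of this type. If $k$ does not divide both $m$ and $n$, a generic point of \eqref{eq:close} lies on none of the surfaces \eqref{eq:Smn}. For $m=-n$, the surfaces \eqref{eq:close} include all rational levels $c=-Nk/m$.
\end{rmk}

\begin{rmk}
In a representation, a monomial may have to be multiplied by a scalar function of the ratios of its arguments before these are specialized, as in normal ordering. The exchange relations survive this operation, because they rest on an identity, \eqref{eq:mono} below, that holds for arbitrary arguments.
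\end{rmk}

\subsection{Classification of the exchange factors}

In the next theorem and its corollary we assume that
\begin{equation}\tag{H}\label{H}
\text{no positive power of $p$ or of $p^*$ belongs to $q^{2\ZZ}$.}
\end{equation}
Let $\ell\le\infty$ be the order of $p$ in the group $E_c=\CC^*/q^{2N\ZZ+2c\ZZ}$. Equivalently, $\ell$ is the least positive value of $m+n$ among the solutions of \eqref{eq:close}.

\begin{thm}[All exchange factors]\label{thm:class}
Assume \eqref{H}. Up to multiplicative constants, the factors of the exchange elements of $\cA$ are exactly the finite products of the functions
\[
\Big(\frac{\cU(q^{-c}ax)}{\cU(ax)}\Big)^{\pm1}\qquad\text{and, if $\ell<\infty$,}\qquad\cF_\ell(ax)^{\pm1},\qquad a\in\Gamma .
\]
Each such product is the factor of a non-zero product of generators from Theorems \ref{thm:T} and \ref{thm:path}.
\end{thm}

So, away from the surfaces \eqref{eq:close}, the single function in \eqref{eq:T11} generates all exchange factors. The list also applies in any quotient of $\cA$, to the image $t$ of a homogeneous element, if its factor is elliptic and $t\,T(w)\ne0$ for generic $w$. The proof is in Section \ref{sect:proofclass}.

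Write $\Theta=\Theta_{q^{2N}}$. The first current of the deformed $W_N$ algebra \cite{FF,AKOS}, which for $N=2$ is the DVA current \cite{SKAO}, has the structure function
\begin{equation}\label{eq:W}
\mathsf Y_y(x)=\frac{\Theta(x^{-2})\,\Theta(q^2x^{-2})\,\Theta(yx^2)\,\Theta(q^2y^{-1}x^2)}{\Theta(x^{2})\,\Theta(q^2x^{2})\,\Theta(yx^{-2})\,\Theta(q^2y^{-1}x^{-2})},
\end{equation}
where $y$ is the second deformation parameter (we use the form given in \cite{AFR19}).

\begin{cor}[Obstruction to the DVA function]\label{cor:nogo}
Assume \eqref{H}. Let $t$ be an exchange element such that $t(z)t(w)=Y(z/w)\,t(w)t(z)$ generically, with $Y$ meromorphic. Then $Y\ne\mathsf Y_y$ whenever $y^2\notin q^{2\ZZ}$. For $N=2$, all zeros and poles of $Y$ have even order.
\end{cor}

This explains the square observed in \cite{AFR17}. Without \eqref{H} the conclusion fails.

\begin{prop}[The DVA function in the unmodified algebra]\label{prop:dva}
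Let $p^*=q^2$, that is $p=q^{2+2c}$. Then $\mathsf t(z)=\tr\big(G^{-1}L(z)L(q^Nsz)^{-1}\big)$ is an exchange element, and
\[
\mathsf t(z)\,\mathsf t(w)=\mathsf Y_p(z/w)\;\mathsf t(w)\,\mathsf t(z).
\]
\end{prop}

The proof, in Section \ref{sect:proofdva}, uses the fact that $R^*$ is constant at $p^*=q^2$. For $N=2$ this is a reflectionless point of the eight-vertex model, see \cite{Quano}. Related constructions of the DVA current from vertex operators are found in \cite{JS,Shi}.

\subsection{Generalization to higher spins}

Suppose that $\ker\hR(q)=\ker\hR^*(q)=\Lambda^2V$, which holds for generic parameters \cite{FIR}. Let $\cA'$ be the quotient of $\cA$ by the relation \eqref{eq:RLL} at $z/w=q$. In $\cA'$ the product $L_1(z)L_2(q^{-1}z)\cdots L_j(q^{1-j}z)$ preserves $\Lambda^jV$. Denote its restriction by $L^{[j]}(z)$.

\begin{prop}[Higher spins]\label{prop:spin}
Under the hypotheses of Theorem \ref{thm:path}, and for $1\le j\le N$, the same construction applied to $L^{[j]}$ gives elements $t^{[j]}(z)\in\cA'$ with
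\begin{align*}
t^{[j]}(z)\,L(w)&=\prod_{i=0}^{j-1}f(q^{-i}z/w)\;L(w)\,t^{[j]}(z),\\
t^{[j]}(z)\,t^{[j']}(w)&=\prod_{i=0}^{j-1}\prod_{i'=0}^{j'-1}Y(q^{i'-i}z/w)\;t^{[j']}(w)\,t^{[j]}(z).
\end{align*}
\end{prop}

For $r=k=1$ these are the generators of \cite{AFR19}, up to a shift of $z$. For $(m,n,k)=(0,0,0)$ the whole family is defined without a surface condition. The proof is in Section \ref{sect:proofspin}.

\section{Abelianity and Poisson structures}\label{sect:poisson}

The divisor of $\cU$ on $E$ is $\Delta=[q]+[q^{-1}]-2=[q^{-1}]([q]-1)^2$, and $\dv f^\mu=\bar\mu\dv f$. Put $\nu=1+[q]+\dots+[q^{N-1}]$. A telescoping product shows that $\cU^\nu=1$. The integral group ring of an abelian group has no non-zero nilpotent element, so
\begin{equation}\label{eq:crit}
\cU^\mu=1\iff\mu\Delta=0\iff([q]-1)\mu=0\iff\mu\in\nu\,\ZZ[E].
\end{equation}

\begin{prop}[Abelian subalgebras]
Let $q_1,q_2,q_3$ be the classes of $p$, $1/p^*$, $q^{-2c}$ in $E$. The elements $T(z)$ and $T(w)$ commute for generic $z/w$ if and only if, after a permutation of the indices, one of the following holds in $E$:
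\begin{itemize}
\item $q_3=1$;
\item $q_1^2=q_2^2=1$;
\item $N=2$, $q_3^2=1$ and $q_2=q^2q_1$;
\item $N=3$, $q_2=q^2q_1$ and $q_3=q^4q_1$.
\end{itemize}
\end{prop}
\begin{proof}
By Proposition \ref{prop:pbw}(b), $T(w)T(z)\neq0$ generically, so commutativity means $\cY=1$. We have $\cY=\cU^D$ with $D=\sum_i([s_i^{-1}]-[s_i])$. By \eqref{eq:crit}, we must decide when $D$ is invariant under $[q]$.

If some $q_i=1$, then $D=0$. Otherwise $q_iq_j\ne1$ for $i\ne j$, and the only cancellations in $D$ come from the indices with $q_i^2=1$. The remaining $q_i$, at most three in number, must form a union of cosets of the subgroup generated by $q^2$, which has order $N$. Their number is $0$, $2$ or $3$, and this gives the last three cases.
\end{proof}

Put $c=Nk+\epsilon$ with $k\in\ZZ$ and $p$ fixed. Following \cite{AFR17}, define the Poisson bracket as the term of order $\epsilon$ in the commutator. With $\psi(x)=x\,\cU'(x)/\cU(x)$, differentiation of \eqref{eq:Y} gives
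\[
\{T(z),T(w)\}=\ln q\,\big(2\psi(x)-\psi(sx)-\psi(x/s)\big)\,T(z)T(w),\qquad x=z/w .
\]

\section{Technical proofs}\label{sect:proofs}

\subsection{Mixed relations and contractions}

Define
\[
S^{++}=\hR,\qquad S^{+-}=(\hR^{t_2})^{-1},\qquad S^{-\epsilon}=\big((S^{+\epsilon})^{-1}\big)^{t_1}.
\]
Given arguments $z_i$ and signs $\epsilon_i$, we abbreviate $S_{ij}=S_{ij}^{\epsilon_i\epsilon_j}(z_i/z_j)$.

\begin{lem}
At regular ratios,
\begin{gather}
S_{12}\,L_1^{(\epsilon_1)}(z_1)L_2^{(\epsilon_2)}(z_2)=L_2^{(\epsilon_2)}(z_2)L_1^{(\epsilon_1)}(z_1)\,S^*_{12},\label{eq:SLL}\\
S_{12}S_{13}S_{23}=S_{23}S_{13}S_{12},\qquad S_{12}S_{21}=\cU(z_1/z_2)^{\epsilon_1\epsilon_2}.\label{eq:SSS}
\end{gather}
\end{lem}
\begin{proof}
Start from a relation $S_{12}X_1Y_2=Y_2X_1S^*_{12}$. Multiplying by $Y_2^{-1}$ on both sides and transposing in space $2$ gives the same relation for $(Y^{-1})^t$, with $S$ replaced by $(S^{t_2})^{-1}$. Likewise $X$ can be replaced by $(X^{-1})^t$ if $S$ is replaced by $(S^{-1})^{t_1}$. This proves \eqref{eq:SLL}.

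The matrix $S^{+\epsilon_3}(z/z_3)$ solves \eqref{eq:RLL} with $\hR^*=\hR$. For $\epsilon_3=+$ this is the Yang--Baxter equation. For $\epsilon_3=-$ it is that equation transposed in space $3$ and inverted. Applying \eqref{eq:SLL} to this solution gives the first identity in \eqref{eq:SSS}. The second follows from \eqref{eq:unit}.
\end{proof}

Attach to an extra space $0$ the argument $w$ and the sign $+$. The \emph{monodromy} of a monomial $\LL$ is $\RR=S_{10}\cdots S_{d0}$. For generic $w$, iteration of \eqref{eq:SLL} gives
\begin{equation}\label{eq:mono}
\RR\;\LL\,L_0(w)=L_0(w)\,\LL\;\RR^* .
\end{equation}
Hence, for a numerical covector $\su$, a numerical vector $\sv$ and scalars $\phi,\phi^*$,
\begin{equation}\label{eq:eigen}
\su\,\RR=\phi\,\su,\quad\RR^*\sv=\phi^*\sv\quad\Longrightarrow\quad(\su\LL\sv)\,L(w)=\frac{\phi^*}{\phi}\,L(w)\,(\su\LL\sv).
\end{equation}

\begin{lem}\label{lem:pair}
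Consider a monomial with two factors $L(a)$ and $\cL(b)$, in either order. Let $g$ and $G$ act in the space of $L$, and let $e,m,n\in\ZZ$.
\begin{enumerate}
\item[(i)] Let $\lambda=1$ if $L$ comes first and $\lambda=0$ otherwise. If $b=(-1)^{-e}q^{N\lambda}s^ma$, then $u_{12}\,g^eG^{-m}$ is a left eigenvector of $\RR$, with eigenvalue $\cF_m(a/w)$.
\item[(ii)] Let $\rho=1$ if $\cL$ comes first and $\rho=0$ otherwise. If $a=q^{-N\rho}s^{*n}b$, then $G^{-n}v_{12}$ is a right eigenvector of $\RR^*$, with eigenvalue $\cF^*_n(b/w)^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t$ denote transposition in the first space. For any matrices $A,B$,
\begin{equation}\label{eq:uv}
u_{12}A_{10}B_{20}=u_{12}(A^tB)_{20},\qquad A_{10}B_{20}v_{12}=(AB^t)_{10}v_{12}.
\end{equation}
By definition $S^{-+}(x)^t$ is the inverse of $\hR(x)$. By \eqref{eq:cross}, $S^{-+}(q^Nx)$ is the inverse of $\hR(x)^t$. This proves both statements for $e=m=n=0$. The general case reduces to this one when $g^eG^{-m}$ or $G^{-n}$ is moved through the $R$-matrix by \eqref{eq:qp} and \eqref{eq:anti}. In (ii) one also uses the $q^N$-periodicity of $\cF_n^*$.
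\end{proof}

\subsection{Proof of Proposition \ref{prop:pbw}}\label{sect:pbw}

The argument is a variant of the diamond lemma \cite{Ber}. The algebra $\cA$ is presented by the entries of the $L^{(\pm)}(z)$, the relations \eqref{eq:SLL}, and the inversion relations
\begin{equation}\label{eq:inv}
L_1(z)\cL_2(z)v_{12}=v_{12},\qquad u_{12}\cL_1(z)L_2(z)=u_{12}.
\end{equation}

\emph{Step 1: the exchange relations.} A \emph{letter} is a pair $(z,\epsilon)$. Two letters are \emph{exchangeable} if the ratio of their arguments is regular. In particular, letters with the same argument are not. For a word $\bw$, let $M_\bw$ be the vector space with basis the entries of the corresponding monomial in the free algebra.

By \eqref{eq:SLL}, an exchange of two adjacent letters defines an isomorphism between two such spaces. For generic arguments these isomorphisms obey the Coxeter relations of the symmetric group, by \eqref{eq:SSS} and because $\cU$ does not depend on $p$. A chain of allowed exchanges from a word back to itself permutes its letters trivially. By continuity in the arguments, it therefore acts as the identity. So the algebra defined by \eqref{eq:SLL} alone is $\bigoplus M_{[\bw]}$, where $[\bw]$ runs over the classes of words modulo exchanges and $M_{[\bw]}\cong M_\bw$.

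\emph{Step 2: the inversion relations.} A \emph{reducible pair} in a word consists of letters $(z,+)$ and $(z,-)$, in either order, such that every letter between them is exchangeable with them. This notion depends only on the class. The ideal generated by \eqref{eq:inv} is spanned by the relations attached to reducible pairs placed in adjacent positions.

The span of the relations attached to one pair does not depend on the representative in which that pair is adjacent. Indeed, two such representatives are joined by exchanges that move the pair as a block. For $X=L_1\cL_2v_{12}-v_{12}$ and a third factor $L^{(\epsilon)}_3$, equations \eqref{eq:SLL} and \eqref{eq:uv} give $S_{13}S_{23}\,X\,L_3^{(\epsilon)}=L_3^{(\epsilon)}X$. For $X=u_{12}\cL_1L_2-u_{12}$ they give $X\,L^{(\epsilon)}_3=L^{(\epsilon)}_3X\,S^*_{13}S^*_{23}$.

The reducible pairs of a word form disjoint chains. Each chain can be gathered next to its first letter without separating the other chains. We thus obtain a representative $\bw$ in which all reducible pairs are adjacent. There the relations attached to a pair $\pi$ read
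\[
y=\varepsilon_\pi(y),\qquad y\in K_\pi\subset M_\bw .
\]
Here $K_\pi$ is spanned by the sums in which two indices of the pair are contracted, and $\varepsilon_\pi$ deletes the pair. These are two column indices for $L\cL$ and two row indices for $\cL L$. Different pairs therefore contract disjoint sets of indices, and $M_\bw$ has a basis in which every $K_\pi$ is a coordinate subspace.

\emph{Step 3: compatibility.} Let $I_d$ be the span of the elements $y-\varepsilon_\pi(y)$ coming from words of length at most $d$. Take a basis vector $y\in K_\pi\cap K_{\pi'}$ of length $d$. If $\pi$ and $\pi'$ overlap, then $\varepsilon_\pi(y)=\varepsilon_{\pi'}(y)$, since this is the associativity of $LL^{-1}L$ or of $L^{-1}LL^{-1}$. If they are disjoint, both elements are congruent to $\varepsilon_\pi\varepsilon_{\pi'}(y)$ modulo $I_{d-2}$.

Since the $K_\pi$ are coordinate subspaces, an element of $I_d$ with no term of length $d$ therefore lies in $I_{d-1}$. For the filtration by length we conclude that
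\[
\operatorname{gr}\cA=\bigoplus_{[\bw]}\Big(M_{[\bw]}\Big/\sum_\pi K_\pi\Big).
\]

Part (a) follows, because the word in question has no reducible pair. For (b), note that reductions only delete letters. Hence $\operatorname{gr}\cA_\Sigma$ is the sum over the classes with arguments in $\Sigma$. If $\bw$ and $\bw'$ have arguments in $\Sigma$ and $\Sigma'$, then $[\bw\bw']$ determines $[\bw]$ and $[\bw']$, and its reducible pairs are those of $\bw$ and those of $\bw'$. So $\operatorname{gr}\cA_\Sigma\otimes\operatorname{gr}\cA_{\Sigma'}$ embeds in $\operatorname{gr}\cA$, which proves (b). \qed

\subsection{Proof of Theorem \ref{thm:T}}\label{sect:proofT}

Let $\su$ and $\sv$ be the numerical factors to the left and to the right of the monomial in \eqref{eq:T}. Apply Lemma \ref{lem:pair}(i) to the spaces $1,2$, with $-m$ in place of $m$, and to the spaces $3,4$. This gives $\su\RR=\phi\su$ with
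\[
\phi=\cF_{-m}(s^{*n}x)\,\cF_m(s^{-m}x)=\cF_{-m}(s^{*n}x)/\cF_{-m}(x).
\]

The ratio of the third argument to the second is $\delta$. The leading coefficient of the Yang--Baxter equation at this ratio gives
\[
\RR^*\,\bar R^*_{32}(\delta)=\bar R^*_{32}(\delta)\,(S^*_{10}S^*_{30})(S^*_{20}S^*_{40}).
\]
Apply Lemma \ref{lem:pair}(ii) to the spaces $2,4$, and to the spaces $1,3$ with $-n$ in place of $n$. This gives $\RR^*\sv=\phi^*\sv$ with
\[
\phi^*=\cF^*_n(x)^{-1}\,\cF^*_{-n}(s^{-m}s^{*n}x)^{-1}=\cF_n^*(s^{-m}x)/\cF_n^*(x).
\]
Now \eqref{eq:eigen} yields \eqref{eq:TL}, and \eqref{eq:tt} yields \eqref{eq:TT}.

Clearly $\su\ne0$. Also $\sv\ne0$, because $A\mapsto A_{32}v_{13}v_{24}$ is injective and $\bar R^*(\delta)\neq0$. A factor $L$ and a factor $\cL$ in \eqref{eq:T} have the same argument only if $s^m=q^{-N}$ or $s^{*n}=q^{-N}$. Proposition \ref{prop:pbw}(a) completes the proof. \qed

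\subsection{Proof of Theorem \ref{thm:path}}\label{sect:proofpath}

Group the symbols into the pairs $\{\mathsf a_i,\mathsf b_{i+1}\}$. Each pair satisfies the hypothesis of Lemma \ref{lem:pair}(i). For $i<r$ this is \eqref{eq:path}. For $i=r$ it follows from \eqref{eq:close}, which says that $q^{N\lambda_r}s^{m_r}a_r=s^ms^{*n}q^{Nk}$ equals $(-1)^e$ for some integer $e$. The hypothesis still holds if both arguments of the $i$-th pair are multiplied by $y^i$, where $y$ is a variable near $1$.

First order the factors so that the pairs are consecutive, each keeping its internal order. The tensor product of the covectors of Lemma \ref{lem:pair}(i) is then a left eigenvector of the monodromy, with eigenvalue $\prod_i\cF_{m_i}(y^ia_ix)$.

The prescribed order is reached by adjacent transpositions, each involving two different pairs. By \eqref{eq:SSS}, $S_{ij}S_{i0}S_{j0}=S_{j0}S_{i0}S_{ij}$. So right multiplication by $S_{ij}$ turns an eigenvector for the order $\dots j\,i\dots$ into an eigenvector for $\dots i\,j\dots$, with the same eigenvalue. These matrices are meromorphic in $y$ and generically invertible. We thus obtain a meromorphic eigenvector $\su(y)$ which is not identically zero.

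Let $\su$ be its leading Laurent coefficient at $y=1$. For generic $x$ the monodromy and the eigenvalue are holomorphic at $y=1$, so
\[
\su\,\RR=\prod_i\cF_{m_i}(a_ix)\;\su .
\]

The same argument applies to the pairs $\{\mathsf a_i,\mathsf b_i\}$, with Lemma \ref{lem:pair}(ii) and the matrices $(S^*_{ij})^{-1}$. It gives $\sv\ne0$ with $\RR^*\sv=\prod_i\cF^*_{n_i}(b_ix)^{-1}\sv$. The theorem now follows from \eqref{eq:eigen}, \eqref{eq:tt} and Proposition \ref{prop:pbw}(a). \qed

\subsection{Proof of Theorem \ref{thm:class} and Corollary \ref{cor:nogo}}\label{sect:proofclass}

Let $t$ be an exchange element with factor $f$. Its homogeneous components satisfy \eqref{eq:exch} with the same $f$, so we may assume that $t$ has a weight $Z$. Put $x=1/w$.

\emph{Step 1: $f$ is elliptic.} Write $t=\tr(C\LL)$, where $\LL$ is a block diagonal sum of finitely many monomials and $C$ lies in the space $M$ of block diagonal numerical matrices. Let $K\subset M$ be the kernel of $C'\mapsto\tr(C'\LL)$. Let $X(x)$ be the matrix in two auxiliary spaces $0,0'$ whose entries are the operators
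\[
X_{ac,bd}:\ C'\mapsto\RR^*_{cd}\;C'\,(\RR^{-1})_{ab}
\]
on $M$, where the indices of $\RR$ and $\RR^*$ refer to space $0$. By \eqref{eq:mono},
\[
\tr(C'\LL)\,L_{ad}(w)=\sum_{b,c}L_{bc}(w)\,\tr\big((X_{ac,bd}C')\,\LL\big).
\]
By Proposition \ref{prop:pbw}, for generic $x$ the entries of $X$ preserve $K$ and $K+\CC C$, and $X$ acts on the quotient line as the scalar matrix $f(x)$.

Let $\theta$ be the operation that inverts a matrix, transposes it in $0$ and $0'$, inverts it again and transposes it again. It preserves invariant subspaces and fixes scalar matrices. It is also multiplicative on factors that act on different tensor slots of $M$.

On each block, $X$ is a product of such factors. Each is of the form $S^{\pm+}(ax)$ or $S^{*\pm+}(ax)$, because $(S^{++}(x)^{-1})^{t_1}=S^{-+}(x)$ and $(S^{-+}(x)^{-1})^{t_1}=S^{++}(q^{-N}x)$. By \eqref{eq:cross}, $\theta$ replaces $x$ by $q^{-N}x$ in each factor. Hence $\theta X(x)=X(q^{-N}x)$, and $f(q^{-N}x)=f(x)$.

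By \eqref{eq:anti}, $X(-x)$ is the conjugate of $X(x)$ by $g_0g_{0'}$. Hence $f(-x)=f(x)$.

\emph{Step 2: comparison with $T$.} The generator $T$ has factor $\cU^{\mu_0}$ and weight $Z_0$, where
\[
\bar\mu_0=[s^*]^{-1}([s]-[s^*]),\qquad\bar Z_0=[s^*]^{-1}([s]-1)([s^*]-1).
\]
Formula \eqref{eq:tt} can be used in two ways:
\[
t\,T(w)=f^{\bar Z_0}(x)\,T(w)\,t,\qquad T(w)\,t=\cU^{\bar\mu_0Z}(x)\,t\,T(w).
\]
Since $t\,T(w)\ne0$ generically, by Proposition \ref{prop:pbw}(b), we obtain
\begin{equation}\label{eq:key}
f^{([s]-1)([s^*]-1)}=\cU^{([s^*]-[s])Z}.
\end{equation}
This step uses only the ellipticity of $f$ and the fact that $t\,T(w)\neq0$. This justifies the statement on quotients made after the theorem.

\emph{Step 3: solution of \eqref{eq:key}.} The group $\ZZ[E]/(\Delta)$ is a direct sum indexed by the cosets of $\langle[q]\rangle$. By \eqref{H}, $[s]$ and $[s^*]$ permute these cosets without finite orbits. So multiplication by $[s]-1$ or by $[s^*]-1$ is injective on this group. Taking divisors in \eqref{eq:key}, we find that $\dv f$ is a multiple of $\Delta$. Therefore $f$ is a constant times $\cU^\mu$ for some $\mu\in\ZZ[E]$.

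By \eqref{eq:crit}, $([s]-1)([s^*]-1)\mu\equiv([s^*]-[s])Z$ modulo $\nu$. Now pass to $\ZZ[E_c]=\ZZ[E]/([q^{-c}]-1)$, where $[s^*]=[s]$. There
\[
([s]-1)^2\mu\equiv0\pmod\nu .
\]
If $\ell=\infty$, the same coset argument shows that $[s]-1$ is injective on $\ZZ[E_c]/(\nu)$. Hence $\mu\equiv0$ modulo $\nu$.

Suppose that $\ell<\infty$. Then $[q]$ has order exactly $N$ in $E_c$. Otherwise a positive power of $q^{2c}$, and hence of $p$, would lie in $q^{2\ZZ}$. Since $\ZZ[E_c]$ has no non-zero nilpotents, $([q]-1)([s]-1)\mu=0$.

Thus $\eta=([s]-1)\mu$, viewed as a finitely supported function on $E_c$, is $[q]$-invariant and has sum zero on each orbit of $[s]$. It descends to a function on $E_c/\langle[q]\rangle$ whose orbit sums also vanish. So $\eta=([s]-1)\beta$ with $\beta$ integral and $[q]$-invariant, that is, with $\beta$ a multiple of $\nu$. The difference $\mu-\beta$ is $[s]$-invariant, hence a multiple of
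\[
\sigma=1+[s]+\dots+[s^{\ell-1}].
\]

Back in $\ZZ[E]$, we have shown that $\mu$ lies in the ideal generated by $\nu$, by $[q^{-c}]-1$ and, if $\ell<\infty$, by $\sigma$. Since $\cU^\nu=1$ and $\cU^\sigma=\cF_\ell$, the factor $f$ has the stated form.

\emph{Step 4: every factor occurs.} By \eqref{H}, $T_{11}$ and $T_{-1,1}$ are both non-zero. Their factors are $\cU(q^{-c}x)/\cU(x)$ and $\cU(sx)/\cU(s^*x)$, and the second is a shift of the inverse of the first.

If $\ell<\infty$, take solutions of \eqref{eq:close} with $m+n=\pm\ell$, and orderings as in Remark \ref{rmk:k}. Write \eqref{eq:fpath} as $\cU^\mu$. In $\ZZ[E_c]$ the sum defining $\mu$ telescopes to $\mp\sigma$. So $f$ is $\cF_\ell^{\mp1}$ times a product of shifts of the two previous factors.

We check that the steps can be chosen so that $a_i\ne b_j$. By \eqref{H}, $mn\ne0$, and $p^\alpha p^{*\beta}\in q^{2\ZZ}$ forces $n\alpha=m\beta$. An equality $a_i=b_j$ would impose this on the sums $\alpha,\beta$ of the $m$-steps and the $n$-steps that lead from $b_j$ to $a_i$. For $r=1$ we have $(\alpha,\beta)=(0,n)$, so this does not happen. For $r\ge2$, one of the two sums runs over a proper non-empty set of indices. We then only have to avoid finitely many affine hyperplanes in the lattice of choices of the $m_i,n_i$.

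Finally, factors multiply when exchange elements are multiplied. Replacing $t(a)$ by $t(q^{Nh}a)$, with $h\in\ZZ$, does not change the factor. We may therefore assume that the elements in a product have disjoint sets of arguments. The product is then non-zero by Proposition \ref{prop:pbw}(b). This proves the theorem. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor:nogo}.} Decompose $t=\sum_Zt_Z$ by weight. By \eqref{eq:tt},
\[
\sum_Z(f^{\bar Z}-Y)(z/w)\;t_Z(w)\,t(z)=0 .
\]
Proposition \ref{prop:pbw}(b) gives $Y=f^{\bar Z}$ for every weight $Z$ that occurs. By the theorem, $\dv Y$ is a multiple of $\Delta$. For $N=2$ we have $\Delta=2([q]-1)$, which gives the last assertion.

For a divisor on $E$, let $d_j$ be its multiplicity at $yq^{2j}$, and consider $\sum_{j\in\ZZ/N}j\,d_j\in\ZZ/N$. This quantity vanishes on all multiples of $\Delta$. If $y^2\notin q^{2\ZZ}$, the divisor of $\mathsf Y_y$ meets the coset $yq^{2\ZZ}$ only in a simple zero at $yq^{-2}$ and a simple pole at $y$. The quantity then equals $-1$, so $Y\neq\mathsf Y_y$. \qed

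\subsection{Proof of Proposition \ref{prop:dva}}\label{sect:proofdva}

Consider \eqref{eq:R} when the nome equals $q^2$. Then $\kappa=1$, and $\vartheta_0(\zeta)$ has a simple zero. Exactly one denominator $\vartheta_\alpha(\zeta/N)$ vanishes, also simply, and it has $\alpha_1=-1$. Only this term of the sum survives.

By the shift properties of theta functions, $\vartheta_\alpha(\xi+\zeta/N)$ is then proportional to $x^{-2/N}\vartheta_0(\xi)$, and $\vartheta_0(\xi+\zeta)$ is proportional to $x^{-2}\vartheta_0(\xi)$. So $R^*$ is independent of $x$, and $\hR^*(x)$ is $\chi(x)$ times a constant invertible matrix.

Now $\mathsf t(z)=u_{12}G_1^{-1}L_1(z)\cL_2(q^Nsz)v_{12}$, which is non-zero by Proposition \ref{prop:pbw}(a). Lemma \ref{lem:pair}(i) gives $\phi=\cU(x)=\chi(x)\chi(1/x)$. By \eqref{eq:uv} and the $q^N$-periodicity of $\chi$, the vector $v_{12}$ is an eigenvector of $\RR^*$ with eigenvalue $\phi^*=\chi(x)/\chi(sx)$. Hence $\mathsf t$ has the factor $f(x)=\chi(sx)^{-1}\chi(1/x)^{-1}$, and its structure function is
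\[
\frac{f(x)}{f(x/s)}=\frac{\chi(x)\,\chi(s/x)}{\chi(sx)\,\chi(1/x)} .
\]
When \eqref{eq:chi} is substituted, the powers cancel and we obtain $\mathsf Y_p(x)$. \qed

\subsection{Proof of Proposition \ref{prop:spin}}\label{sect:proofspin}

The relation at ratio $q$ shows that $L_1(z)L_2(z/q)$ and its inverse preserve $\Lambda^2V$. Hence the product of $j$ factors and its inverse preserve $\Lambda^jV$. By the Yang--Baxter equation, the same is true of the monodromy $\hR_{10}(x)\cdots\hR_{j0}(q^{1-j}x)$. Call its restriction $\hR^{[j]}(x)$. We check that the ingredients of Section \ref{sect:proofpath} remain available.

By restriction, \eqref{eq:RLL} holds for the pair $L^{[j]},L$ with the matrix $\hR^{[j]}$. Relations \eqref{eq:qp} and \eqref{eq:anti} hold with $g,G$ replaced by their exterior powers and $\cU(x)$ replaced by $\prod_{i<j}\cU(q^{-i}x)$.

Relation \eqref{eq:cross} is equivalent to the statement that the operation $\theta$ of Section \ref{sect:proofclass} replaces $x$ by $q^{-N}x$. In this form it passes to the monodromy and to its restriction. So Lemma \ref{lem:pair} holds for $L^{[j]}$.

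Finally, two strings of $j$ factors are exchanged by a product of $j^2$ matrices $S$. By \eqref{eq:SSS}, including its specialization at ratio $q$, this product preserves $\Lambda^jV$ in a string of $L$'s, and the annihilator of $\Lambda^jV$ in a string of $\cL$'s. It is generically invertible, so it induces the invertible intertwiners needed to reorder the fused factors.

The construction of Section \ref{sect:proofpath} now gives the first relation. The second follows from \eqref{eq:tt}. \qed

\section{Conclusion}\label{sect:conclu}

Exchange algebras exist in the elliptic quantum algebra for all values of the parameters. Under \eqref{H}, the only role of a surface is to add one function, $\cF_\ell$, to the generators of the group of exchange factors.

Three questions remain open. The first is the classification when \eqref{H} fails. Proposition \ref{prop:dva} shows that new functions then appear, and one would like to know on which of these surfaces the DVA function occurs.

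The second concerns representations. We proved non-vanishing in $\cA$, but not in $\cA'$ or in a given highest weight module. There the product \eqref{eq:T} may require normal ordering.

The third is to compute the $\delta$-function terms, which are supported at the non-regular ratios. Without them, an element with factor $1$ need not be central, and Proposition \ref{prop:dva} identifies a structure function but does not yet give a representation of the full DVA.

\appendix
\section{The elliptic $R$-matrix}\label{app}

We follow \cite[Appendices A and B]{AFR17}. Put
\[
(z;p_1,\dots,p_j)=\prod_{n_i\ge0}(1-zp_1^{n_1}\cdots p_j^{n_j}),\qquad\Theta_a(z)=(z;a)(a/z;a)(a;a).
\]
Let $x=e^{i\pi\xi}$, $q=e^{i\pi\zeta}$, $p=e^{2i\pi\tau}$ and $\omega=e^{2i\pi/N}$. The matrices $g,h,G$ are given by $g_{ij}=\omega^i\delta_{ij}$, $h_{ij}=\delta_{i+1,j}$ (indices modulo $N$) and $G=g^{1/2}hg^{1/2}$. For $\alpha=(\alpha_1,\alpha_2)$, set $I_\alpha=g^{1/2}g^{\alpha_2}h^{\alpha_1}g^{-1/2}$ and
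\[
\vartheta_\alpha(\xi)=\sum_{j\in\ZZ+\frac12+\frac{\alpha_1}N}\exp\Big(i\pi j^2\tau+2i\pi j\big(\xi+\tfrac12+\tfrac{\alpha_2}N\big)\Big).
\]
The unitary $R$-matrix is
\begin{equation}\label{eq:R}
R(x)=\frac{x^{2/N-2}}{\kappa(x^2)}\,\frac{\vartheta_0(\zeta)}{\vartheta_0(\xi+\zeta)}\sum_{\alpha\in(\ZZ/N)^2}\frac{\vartheta_\alpha(\xi+\zeta/N)}{N\,\vartheta_\alpha(\zeta/N)}\;I_\alpha\otimes I_\alpha^{-1},
\end{equation}
where
\[
\frac1{\kappa(y)}=\frac{\varpi(y)}{\varpi(1/y)},\qquad
\varpi(y)=\frac{(q^2y;p,q^{2N})\,(pq^{2N-2}y;p,q^{2N})}{(q^{2N}y;p,q^{2N})\,(py;p,q^{2N})}.
\]
When $q^2\in p^\ZZ$, formula \eqref{eq:R} is understood by continuity in the parameters. Otherwise $R(1)$ is the permutation matrix. Finally, $\hR(x)=\chi(x)R(x)$ and $\cU(x)=\chi(x)\chi(1/x)$, where
\begin{equation}\label{eq:chi}
\chi(x)=\big(q^{1/2}/x\big)^{2/N-2}\;\frac{\Theta_{q^{2N}}(q^2x^{-2})}{\Theta_{q^{2N}}(x^2)}=\chi(q^Nx).
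\end{equation}

\end{document}
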